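\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\ipr}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dsep}{\delta_{\textnormal{sep}}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cov}{Cov}
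\DeclareMathOperator{\KL}{KL}

\title{The density of totally separable packings in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the density of \emph{totally separable} packings, in which every two members lie on opposite sides of a hyperplane that misses the interiors of all members. For every convex body $K$ in $\bR^d$, we determine the largest density of such a packing of translates of $K$ up to a factor $(\log d)^{O(d)}$: it is the proportion of a smallest circumscribed parallelotope that $K$ fills. For Euclidean balls the answer is $d^{-(1/2+o(1))d}$, whereas the previous upper bounds were only exponential in $d$.

This confirms, to leading order in the exponent, Bezdek's conjecture that the cubic lattice gives a densest totally separable ball packing. We also show that the finite form of his conjecture, on packings in a cube, is false.
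\end{abstract}

\section{Introduction}

A packing of translates of a convex body $K$ in $\bR^d$ is \emph{totally separable} if for every two of its members there is a hyperplane that separates them and misses the interior of every member. We write $\dsep(K)$ for the supremum of the upper densities of these packings, and $\square(K)$ for a parallelotope of least volume containing $K$. The Euclidean unit ball is $B^d$, and its volume is $\kappa_d$.

Placing a translate of $K$ in each tile of the face-to-face tiling by $\square(K)$ shows that
\begin{equation}\label{eq:lower}
\dsep(K)\geq\frac{\vol K}{\vol\square(K)}.
\end{equation}
G.~Fejes T\'oth and L.~Fejes T\'oth \cite{FF73} introduced total separability in 1973 in order to study the density problem, and proved that \eqref{eq:lower} is an equality for centrally symmetric planar bodies. Bezdek and L\'angi \cite{BL20} removed the assumption of symmetry. Kert\'esz \cite{Ke88} proved equality for $B^3$, by showing that a cube containing a totally separable packing of $n$ unit balls has volume at least $8n$. Bezdek \cite[Conjecture~1]{Be21} conjectured that in $\bR^d$ such a cube has volume at least $2^dn$, and hence that $\dsep(B^d)=2^{-d}\kappa_d$. See \cite{BL24} for a survey.

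As far as we know, the only upper bounds on $\dsep(B^d)$ for large $d$ were those valid for all ball packings, such as \cite{KL78}. No bound of that kind can go below $2^{-d}$, while the conjectured value is about $d^{-d/2}$. Moreover, low dimensions can be misleading here. Nasz\'odi and Swanepoel \cite{NS22} found totally separable packings of smooth and strictly convex bodies in which one translate touches exponentially many others, rather than the $2d$ suggested by the lattice above.

We show that \eqref{eq:lower} is nevertheless nearly sharp for every convex body.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every convex body $K$ in $\bR^d$, $d\geq3$, satisfies
\[
\frac{\vol K}{\vol\square(K)}\leq\dsep(K)\leq(\log d)^{Cd}\,\frac{\vol K}{\vol\square(K)}.
\]
\end{theorem}

The \emph{volume ratio} of an $o$-symmetric convex body $K$ is $\vr(K)=(\vol K/\vol\mathcal E)^{1/d}$, where $\mathcal E$ is the largest ellipsoid contained in $K$.

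\begin{corollary}\label{cor:vr}
There are absolute constants $c,C>0$ such that every convex body $K$ in $\bR^d$, $d\geq 3$, satisfies
\[
c\,\frac{\vr(K-K)}{\sqrt d}\leq\dsep(K)^{1/d}\leq(\log d)^{C}\,\frac{\vr(K-K)}{\sqrt d}.
\]
In particular, $\dsep(B^d)=d^{-(1/2+o(1))d}$.
\end{corollary}

Thus total separability costs a superexponential factor in the density of ball packings. That it costs anything at all for large $d$ was noted in \cite{Be21} as a consequence of the conjecture. Both results come from a bound for finite packings in a large container.

\begin{theorem}\label{thm:finite}
There is an absolute constant $C$ such that for $d\geq3$ and $N\geq\exp((\log d)^C)$, a totally separable packing of unit balls with centres in $NB^d$ has at most $(\log d)^{Cd}\vol(NB^d)$ members.
\end{theorem}

No such bound holds for small containers. By Bezdek's conjecture, a cube of edge length $4$ should hold at most $2^d$ unit balls.

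\begin{proposition}\label{prop:cube}
The cube $[-2,2]^d$ contains a totally separable packing of at least $d^{-1}(\sqrt d/22)^{d/2}$ unit balls.
\end{proposition}

Hence the statement about cubes is false for all large $d$. Whether $\dsep(B^d)$ equals $2^{-d}\kappa_d$ exactly is not decided here.

In Section~\ref{sec:bodies} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:vr} from Theorem~\ref{thm:finite}, and prove Proposition~\ref{prop:cube}. The proof of Theorem~\ref{thm:finite} is an entropy argument, and occupies Sections~\ref{sec:prelim}--\ref{sec:proof}. Section~\ref{sec:final} lists some open questions.

\section{General bodies, and many balls in a cube}\label{sec:bodies}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:vr}]
After a linear map, $B^d$ is the largest ellipsoid in $K_0=\frac12(K-K)$. The bodies $K$ and $K_0$ have the same width in every direction, so $\vol\square(K)=\vol\square(K_0)$. Hadamard's inequality and the Dvoretzky--Rogers bound \cite{DR50} (see also \cite{PS91}) give
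\[
2^d\leq\vol\square(K_0)\leq2^d(d^d/d!)^{1/2}\leq(2\sqrt e)^d.
\]
Let $\{p+K : p\in X\}$ be totally separable. A given hyperplane with unit normal $u$ meets the interior of $p+K$ exactly when $\ipr{u}{p}$ lies in a certain open interval. The length of this interval is a width of $K$, so it is at least $2$. Therefore $\{p+B^d : p\in X\}$ is totally separable as well. Averaging Theorem~\ref{thm:finite} over the translates of $NB^d$, we see that $X$ has at most $(\log d)^{Cd}$ points per unit volume. This proves Theorem~\ref{thm:main}.

The corollary follows because $\kappa_d^{1/d}$ is of order $d^{-1/2}$, and $2^{-d}\vol K_0\leq\vol K\leq\vol K_0$ by the Rogers--Shephard and Brunn--Minkowski inequalities.
\end{proof}

Like the constructions in \cite{NS22}, the next one is based on a spherical code.

\begin{proof}[Proof of Proposition~\ref{prop:cube}]
Take a maximal set of non-zero points of $[-1,1]^d$ with squared distances at least $5\sqrt d$. Since $\kappa_d\leq(2\pi e/d)^{d/2}$, comparing volumes shows that it has at least $(\sqrt d/22)^{d/2}$ points. At least a fraction $1/d$ of them have their squared norms in a common interval of length $1$. For distinct points $p,q$ among these,
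\[
\ipr{p}{p-q}=\tfrac12\bigl(|p-q|^2+|p|^2-|q|^2\bigr)\geq2\sqrt d\geq2|p|.
\]
So the hyperplane $\{v : \ipr{p/|p|}{v}=|p|-1\}$ separates $p+B^d$ from all the other balls at once.
\end{proof}

\section{Preliminaries on random vectors}\label{sec:prelim}

From now on $d$ is sufficiently large, $L=\log d$, and $c,C$ denote positive absolute constants that may change from line to line. The letter $g$ denotes a standard Gaussian vector in $\bR^d$, independent of everything else unless stated otherwise. For a matrix $M$, we write $\norm{M}$ for the operator norm and $\norm{M}_1$ for the sum of the singular values. Thus $\norm{M}_1=\max_O\tr(O^\top M)$, where $O$ ranges over orthogonal matrices.

We write $H$, $h$, $I$ and $\KL$ for entropy, differential entropy, mutual information and relative entropy, with natural logarithms \cite{CT06}. An \emph{observation with precision} $\Delta\succ0$ of a random vector $x$ is the vector $y=x+\Delta^{-1/2}g$. If $x$ has covariance $A$, then
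\begin{equation}\label{eq:obs}
\begin{gathered}
I(x;y)\leq\tfrac12\log\det(\Id+\Delta A),\\
\E\Cov(x\mid y)\preceq A^{1/2}(\Id+A^{1/2}\Delta A^{1/2})^{-1}A^{1/2}\preceq\Delta^{-1}.
\end{gathered}
\end{equation}
The first line holds because Gaussians maximise entropy for a given covariance, and the second by comparison with the best linear estimator. Decomposing a measure by repeated observations is Eldan's stochastic localization \cite{El20}, in the form given by El~Alaoui and Montanari \cite{EM22}.

We use Talagrand's subgaussian comparison theorem in its moment form.

\begin{lemma}[{\cite{Ta87}; see \cite[Section~8.6]{Ve18}}]\label{lem:talagrand}
Suppose that $\E\exp\ipr{p}{\zeta}\leq\exp(|p|^2/\epsi)$ for all $p\in\bR^d$. Then for each finite $S\subset\bR^d$,
\[
\Bigl(\E\max_{v\in S}\ipr{v}{\zeta}^4\Bigr)^{1/4}\leq C\epsi^{-1/2}\,\E\max_{v\in S}|\ipr{v}{g}|.
\]
\end{lemma}

The next lemma is the argument behind Pisier's logarithmic bound on the $K$-convexity constant \cite[Chapter~2]{Pi89}. For $|t|\leq1$, put $g_t=tg+\sqrt{1-t^2}\,\hat g$, where $\hat g$ is an independent copy of $g$.

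\begin{lemma}\label{lem:pisier}
Let $f_1,f_2$ map $\bR^d$ to a Euclidean space, and let $G(t)=\E\ipr{f_1(g_t)}{f_2(g)}$. Suppose that $|G|\leq b$ on $[-1,1]$ and that $(\E|f_1(g)|^2\,\E|f_2(g)|^2)^{1/2}\leq d^3b$. Then $|G'|\leq CLb$ and $|G''|\leq CL^2b$ on $[-1/4,1/4]$.
\end{lemma}

\begin{proof}
Expansion in Hermite polynomials gives $G(t)=\sum c_nt^n$ with $\sum|c_n|\leq d^3b$. The sum of the terms with $n>5L$ is bounded by $b$ on the complex disc $|t|\leq1/2$, so Cauchy's estimates bound its derivatives. The other terms form a polynomial of degree at most $5L$ that is bounded by $2b$ on $[-1/2,1/2]$. Bernstein's inequality, applied twice, bounds its derivatives.
\end{proof}

\begin{definition}
A random vector $x$ with mean $a$ and invertible covariance $A$ is \emph{$\epsi$-regular} if $\E\exp\ipr{p}{x-a}\leq\exp(\ipr{Ap}{p}/\epsi)$ for all $p\in\bR^d$.
\end{definition}

Regular vectors can be strongly correlated with Gaussians.

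\begin{lemma}\label{lem:coupling}
Let $\zeta$ be $\epsi$-regular with mean $o$ and covariance $\Id$. For each $d\times d$ matrix $Q$, there is a coupling of $\zeta$ with a standard Gaussian vector $g'$ such that $\E\ipr{Qg'}{\zeta}\geq c\sqrt\epsi\,\norm{Q}_1/L$.
\end{lemma}

\begin{proof}
As we may rotate $g'$, we can assume that $Q$ is positive semidefinite, with eigenvalues $\lambda_1\geq\dots\geq\lambda_d$. There is a $k$ with $k\lambda_k\geq\norm{Q}_1/(2L)$. Let $P$ be the orthogonal projection onto the span of the first $k$ eigenvectors, let $t=\epsi/4$, and let $y=\sqrt t\,P\zeta+Pg$. By \eqref{eq:obs}, $I(\zeta;y)\leq tk/2$.

Let $\mu$ be the law of $\zeta$. By the Gibbs variational principle, a law $\nu$ with mean $b$ satisfies $\ipr{p}{b}\leq\KL(\nu\,\|\,\mu)+|p|^2/\epsi$ for all $p$, that is, $|b|^2\leq4\KL(\nu\,\|\,\mu)/\epsi$. Applying this to the conditional laws given $y$, we obtain $\E|\E[\zeta\mid y]|^2\leq k/2$. So $B=\E\Cov(P\zeta\mid y)$ has trace at least $k/2$.

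Let $\zeta'$ be a fresh sample from the conditional law of $\zeta$ given $y$. It has law $\mu$ and is independent of $g-Pg$. The Jacobian of $y\mapsto\E[P\zeta\mid y]$ is $\sqrt t\,\Cov(P\zeta\mid y)$, so Gaussian integration by parts gives
\[
\E\ipr{Qg}{\zeta'}=\E\ipr{QPg}{\E[P\zeta\mid y]}=\sqrt t\,\tr(QB)\geq\sqrt t\,k\lambda_k/2.
\]
Thus $(\zeta',g)$ is the required coupling.
\end{proof}

The following decomposition is in the spirit of \cite{El20}. It makes a vector regular, at a cost in information that is charged to the decrease of the covariance.

\begin{lemma}\label{lem:regular}
Let $x$ take finitely many values in $\bR^d$, and let $0<\epsi\leq1$ and $\theta>0$. There is a finitely valued random variable $J$ such that $x+\theta g$ is $\epsi$-regular conditionally on each value of $J$, and
\[
I(x;J)\leq\frac\epsi2\,\E\log\frac{\det(\Cov(x)+\theta^2\Id)}{\det(\Cov(x\mid J)+\theta^2\Id)}.
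\]
\end{lemma}

\begin{proof}
For a law $\nu$ on the range of $x$, put $A_\nu=\Cov(\nu)+\theta^2\Id$ and $f(\nu)=H(\nu)-\frac\epsi2\log\det A_\nu$. Among the representations of the law of $x$ as a finite mixture $\sum q_j\nu_j$, choose one that maximises $\sum q_jf(\nu_j)$. It exists by compactness and Carath\'eodory's theorem. Let $J$ be the index of the component. Comparison with the trivial mixture gives the bound on $I(x;J)$.

Let $\nu$ be a component, with mean $a$, and let $\nu'$ be any law on the support of $\nu$, with mean $a+b$. Splitting a small multiple of $\nu'$ off $\nu$ cannot increase the average of $f$. Hence $f(\nu')-f(\nu)$ is at most the derivative of $f$ at $\nu$ in the direction $\nu'-\nu$. The derivative of $A_\nu$ in this direction is $A_{\nu'}-A_\nu+bb^\top$, so the inequality reads
\[
\KL(\nu'\,\|\,\nu)\geq\frac\epsi2\Bigl(\ipr{A_\nu^{-1}b}{b}+\tr(A_\nu^{-1}A_{\nu'})-d-\log\det(A_\nu^{-1}A_{\nu'})\Bigr)\geq\frac\epsi2\ipr{A_\nu^{-1}b}{b}.
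\]
The Gibbs variational principle now gives $\log\E_\nu\exp\ipr{p}{x-a}\leq\ipr{A_\nu p}{p}/(2\epsi)$. Adding $\theta g$ increases the left side by $\theta^2|p|^2/2\leq\ipr{A_\nu p}{p}/2$, and makes the covariance equal to $A_\nu$.
\end{proof}

\section{Steering a random hyperplane}\label{sec:steer}

\begin{definition}
A \emph{wall} is an affine function $\ell$ on $\bR^d$ whose gradient $u_\ell$ is a unit vector. A \emph{probe} is a pair $(z,\ell)$ of jointly distributed random variables, where $z$ is a standard Gaussian vector and $\ell$ takes finitely many values, each of them a wall or the zero function. For $\ell=0$ we put $u_\ell=o$.
\end{definition}

The matrix $Z=\E[u_\ell z^\top]$ records how widely the normals of a probe are spread in each direction. The next lemma is the main step of the proof. It moves a probe closer to a random point $x$, while learning very little about $x$. Some walls cannot be moved and are discarded. Their contribution $D$ to $Z$ is small when measured against the covariance of $x$, and the rest of $Z$ is almost preserved.

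\begin{lemma}\label{lem:steer}
Let $0<\epsi\leq1/2$, $\gamma=\epsi^3/L^6$ and $0<\alpha\leq\gamma$. Let $U$ be a finite set of unit vectors, and $T$ a positive definite matrix with
\begin{equation}\label{eq:width}
\E\max_{u\in U\cup\{o\}}\ipr{u}{Tg}\leq1.
\end{equation}
Let $x$ be $\epsi$-regular with covariance $A$, and let $(z,\ell)$ be a probe independent of $x$, with $u_\ell\in U\cup\{o\}$. Put $r^2=\E\ell(x)^2$ and $Z=\E[u_\ell z^\top]$.

Then there are a non-random matrix $D$, a random vector $\xi$, and a probe $(z',\ell')$ with the following properties. Each value of $\ell'$ is $0$ or a value of $\ell$. Conditionally on $\xi$, the pair $(z',\ell')$ is a probe independent of $x$. With $Z'=\E[u_{\ell'}z'^\top\mid\xi]$, we have
\begin{enumerate}[(i)]
\item $I(x;\xi)\leq\alpha d$,
\item $\E\ell'(x)^2\leq(1-\gamma)r^2+10\,\E\ipr{Au_\ell}{u_\ell}$,
\item $\E\norm{T(Z-Z'-D)}_1\leq CL\sqrt\alpha$,
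\item $\norm{A^{1/2}D}_1\leq r/\alpha^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $r>0$. Write $x=a+A^{1/2}\zeta$ with $a=\E x$, and put $s_j=2^{j-1}r$ for $j\geq0$. A wall $\ell$ has \emph{class} $j$ if
\[
s_j\leq|\ell(a)|<2s_j\quad\text{and}\quad|A^{1/2}u_\ell|\leq s_j/2.
\]
For such a wall put $v_\ell=\ell(a)A^{1/2}u_\ell/s_j^2$. Then $|v_\ell|\leq1$ and
\begin{equation}\label{eq:expand}
\ell(x)^2\leq\ell(a)^2+s_j^2\bigl(2\ipr{v_\ell}{\zeta}+\ipr{v_\ell}{\zeta}^2\bigr).
\end{equation}
Class $j$ has probability at most $4^{1-j}$, since $\E\ell(a)^2\leq r^2$. A value of $\ell$ with no class satisfies
\begin{equation}\label{eq:noclass}
\ell(a)^2\leq r^2/4+16\ipr{Au_\ell}{u_\ell}.
\end{equation}

\emph{Step~1: Forming bundles.}
Let $z^*$ be a new independent standard Gaussian vector. Then
\[
z'=\sqrt{1-\alpha}\,z-\sqrt\alpha\,z^*\quad\text{and}\quad z''=\sqrt\alpha\,z+\sqrt{1-\alpha}\,z^*
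\]
are independent standard Gaussian vectors, and $\E[u_\ell z'^\top]=\sqrt{1-\alpha}\,Z$.

The \emph{width} of a non-empty finite set $\cF$ of walls of the same class is $\E\max_{\ell\in\cF}\ipr{v_\ell}{g}$. Let $R=\epsi^2/(\alpha L^4)\geq1$, and call $\cF$ a \emph{bundle} if its width lies in $[R,R+1]$. A single wall has width $0$, and adding a wall increases the width by less than $1$. So each set of width at least $R$ contains a bundle. For a bundle $\cF$ of class $j$, put $s_\cF=s_j$. Let $\ell_\cF(p)$ be the wall of $\cF$ that maximises $\ipr{v_\ell}{p}$, with ties broken in a fixed order, and let $v_\cF(p)$ be its vector $v_\ell$.

Consider the conditional law of $\ell$ given $z'$, restricted to class $j$. While its support contains a bundle $\cF$, subtract the largest multiple of the law of $\ell_\cF(g)$ that leaves a non-negative measure. Each subtraction shrinks the support. We end with a \emph{remainder} whose support is empty or has width less than $R$.

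Thus $(z',\ell)$ can be sampled as follows. First choose $z'$. Then, with probabilities depending on $z'$, do one of three things: choose a value with no class; choose a wall from a remainder; or choose a bundle $\cF$ and put $\ell=\ell_\cF(\tilde z)$. Here $\tilde z$ is a standard Gaussian vector independent of $z'$ and of these choices. We write $\E_{\mathrm b}$ for the expectation restricted to the event that a bundle is chosen.

Define $\ell'=0$ if a remainder is chosen, and $\ell'=\ell$ otherwise. Let $D$ be the contribution of the remainders to $\E[u_\ell z'^\top]$. In Step~3 we will correlate $\tilde z$ with $x$, which does not affect the law of $(z',\ell')$.

\emph{Step~2: The discarded walls.}
Let $E_j$ be the event that a wall is chosen from the remainder of class $j$. We realise it on the space of $z,z^*,\ell$ by using its conditional probability given $(z',\ell)$. Fix an orthogonal matrix $O$. We have $\sqrt\alpha\,z'=\sqrt{1-\alpha}\,z''-z^*$, where $z^*$ is independent of $\ell$.

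On $E_j$, the vector $v_\ell$ belongs to a set $S$ that depends only on $z'$ and satisfies $\E\max_{v\in S}|\ipr{v}{g}|\leq2R+1$. As $z''$ is independent of $z'$, Lemma~\ref{lem:talagrand} shows that $\mathbf 1_{E_j}\ipr{v_\ell}{Oz'}$ has $L^4$-norm at most $CR/\sqrt\alpha$. By H\"older's inequality,
\[
\tr(O^\top A^{1/2}D)\leq\sum_js_j\,\E\bigl[\mathbf 1_{E_j}|\ipr{v_\ell}{Oz'}|\bigr]\leq\frac{CR}{\sqrt\alpha}\sum_js_j4^{3(1-j)/4}\leq\frac{CRr}{\sqrt\alpha}\leq\frac r{\alpha^2}.
\]
This proves (iv).

\emph{Step~3: Moving the bundles.}
Put $m=\E_{\mathrm b}s_\cF^2$ and $Q=\E_{\mathrm b}[s_\cF^2\,v_\cF(g)g^\top]$. Then $\tr Q\geq Rm$. Couple $\zeta$ with $g'$ by Lemma~\ref{lem:coupling} for this $Q$, independently of $z'$ and the choices in Step~1. With new independent standard Gaussian vectors $g_1,g_2$, let
\[
\xi=\sqrt\alpha\,g'+\sqrt{1-\alpha}\,g_1,\qquad\tilde z=-\sqrt\alpha\,\xi+\sqrt{1-\alpha}\,g_2.
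\]
Given $\xi$, the pair $(z',\ell')$ is a probe independent of $x$. Also $I(x;\xi)\leq I(g';\xi)=-\frac d2\log(1-\alpha)\leq\alpha d$, which is (i).

Let $g'_t=tg'+\sqrt{1-t^2}\,g$, and define
\[
G_1(t)=\E_{\mathrm b}\bigl[s_\cF^2\ipr{v_\cF(g'_t)}{\zeta}\bigr],\qquad
G_2(t)=\E_{\mathrm b}\bigl[s_\cF^2\ipr{v_\cF(g'_t)}{\zeta}^2\bigr].
\]
Our choice of $\tilde z$ corresponds to $t=-\alpha$. By Lemma~\ref{lem:talagrand}, we have $|G_1|\leq CmR/\sqrt\epsi$ and $0\leq G_2\leq CmR^2/\epsi$ on $[-1,1]$. Lemma~\ref{lem:pisier} applies with these bounds. Indeed, $G_1$ pairs $\E_{\mathrm b}[s_\cF^2v_\cF(\cdot)]$ with $\E[\zeta\mid g']$, and $G_2$ pairs $\E_{\mathrm b}[s_\cF^2v_\cF(\cdot)v_\cF(\cdot)^\top]$ with $\E[\zeta\zeta^\top\mid g']$. The products of the $L^2$-norms are at most $m\sqrt d$ and $Cmd/\epsi$, respectively.

Now $G_1(0)=0$ and $G_1'(0)=\E\ipr{Qg'}{\zeta}\geq c\sqrt\epsi\,Rm/L$. Since $\alpha R=\epsi^2/L^4$, Taylor's formula gives
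\begin{align*}
G_1(-\alpha)&\leq-c\sqrt\epsi\,\alpha Rm/L+C\alpha^2L^2mR/\sqrt\epsi\leq(-cL+C)\gamma m,\\
G_2(-\alpha)&\leq G_2(-\alpha)+G_2(\alpha)\leq2G_2(0)+C\alpha^2L^2mR^2/\epsi=2G_2(0)+C\gamma m.
\end{align*}
Write $q=\E\ipr{Au_\ell}{u_\ell}$. We have $G_2(0)\leq4q$ and $\E_{\mathrm b}\ell(a)^2\leq4m$. So for large $d$, \eqref{eq:expand} yields
\[
\E_{\mathrm b}\ell'(x)^2\leq\E_{\mathrm b}\ell(a)^2-8\gamma m+8q\leq(1-2\gamma)\E_{\mathrm b}\ell(a)^2+8q.
\]
A value $\ell$ with no class is chosen independently of $x$, and contributes $\ell(a)^2+\ipr{Au_\ell}{u_\ell}$ on average. With \eqref{eq:noclass} we obtain
\[
\E\ell'(x)^2\leq(1-2\gamma)r^2+2\gamma(r^2/4+16q)+9q,
\]
which implies (ii).

\emph{Step~4: The new matrix.}
By \eqref{eq:width}, every probe with normals in $U\cup\{o\}$ satisfies
\[
\norm{T\,\E[u_\ell z^\top]}_1=\max_O\E\ipr{u_\ell}{TOz}\leq1.
\]
In particular, $\norm{TZ}_1\leq1$, and $F(p)=T\,\E_{\mathrm b}[u_{\ell_\cF(p)}z'^\top]$ satisfies $\norm{F(p)}_1\leq1$ for each fixed $p\in\bR^d$. Note that $T(Z'-\E Z')=\E[F(\tilde z)\mid\xi]-\E F(\tilde z)$.

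Choose an orthogonal matrix $O(\xi)$ that attains $\norm{T(Z'-\E Z')}_1$, and apply Lemma~\ref{lem:pisier} with $b=1$ to $G(t)=\E\tr(O(g)^\top F(g_t))$. This gives
\[
\E\norm{T(Z'-\E Z')}_1=G(-\sqrt\alpha)-G(0)\leq CL\sqrt\alpha.
\]
Since $\E Z'+D=\sqrt{1-\alpha}\,Z$, we obtain (iii).
\end{proof}

\section{Proof of Theorem~\ref{thm:finite}}\label{sec:proof}

We count the balls by locating a random centre $x$ while using little information. Halving the error in all directions costs $d\log2$, which is just what the volume of the container allows. The difficulty is that many centres may remain when the error is down to $1$ in each coordinate. To deal with this, we steer a probe made of separating hyperplanes towards $x$ as we go. None of them comes within distance $1$ of $x$, so eventually almost all are discarded. By Lemma~\ref{lem:steer}(iv), discarding happens only in directions in which $x$ is already known very precisely. Together, these directions will almost determine $x$.

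For bounded $d\geq3$, the theorem follows by comparing volumes and enlarging $C$. So let $d$ be large and $N\geq\exp(L^{404})$. Let $X\subset NB^d$ be the set of centres. There is a finite set $\mathcal W=-\mathcal W$ of walls such that $|\ell|\geq1$ on $X$ for each $\ell\in\mathcal W$, and any two points of $X$ receive opposite signs from some $\ell\in\mathcal W$. Let $x$ be uniformly distributed on $X$, and let $V=\log\vol(NB^d)$. We have to prove that
\[
H(x)\leq V+Cd\log L,
\]
so we may assume that $H(x)\geq V$.

We need a form of Fano's inequality. If a vector $p$ and a guess $\hat x$ are functions of a random variable $\omega$, then
\begin{equation}\label{eq:fano}
H(x\mid\omega)\leq1+dL\,\Prob(\hat x\neq x)+\E|x-p|.
\end{equation}
Indeed, since the unit balls do not overlap, $\sum_{x'\in X}e^{-|x'-p|}\leq e\kappa_d^{-1}\int e^{-|v|}\,dv=e\cdot d!\leq d^d$. So the weights $q(x')=\frac12\mathbf 1_{x'=\hat x}+\frac12d^{-d}e^{-|x'-p|}$ have sum at most $1$, and \eqref{eq:fano} follows from $H(x\mid\omega)\leq-\E\log q(x)$.

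\subsection*{Choosing a scale}

Put $\eta=L^{-400}$. For a finite set $U$ of unit vectors, let $\mathcal C(U)$ consist of the matrices $\E[uz^\top]+Y$, where $u\in U\cup\{o\}$ is coupled in any way with a standard Gaussian vector $z$, and $\norm{Y}_1\leq1/\eta$. This set is compact, convex, and invariant under multiplication on the right by orthogonal matrices. Let $\Phi(U)$ be the maximum of $\log|\det|$ on $\mathcal C(U)$. It is monotone in $U$. Since $\Id/(\eta d)\in\mathcal C(U)$, and all members of $\mathcal C(U)$ have norm at most $2/\eta$, the values of $\Phi$ lie in an interval of length $2dL$.

Let $U(p,t)=\{u_\ell : \ell\in\mathcal W,\ |\ell(p)|\leq t\}$. Both $h(x+\tau g)$ and $\E\Phi(U(x,\tau))$ are non-decreasing in $\tau$. By \eqref{eq:fano}, $h(x+g)\geq H(x)-H(x\mid x+g)\geq V-2dL$. For $\tau\leq\exp(7L^{403})$, comparison with a Gaussian gives
\[
h(x+\tau g)\leq\tfrac d2\log\bigl(2\pi e(N^2/d+\tau^2)\bigr)\leq V+d.
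\]
Apply the pigeonhole principle to the scales $d^{6j}$, $0\leq j\leq\lceil L^{402}\rceil$. We find $\tau\geq1$ with $d^6\tau\leq\exp(7L^{403})$ and
\begin{equation}\label{eq:scale}
h(x+d^6\tau g)\leq h(x+\tau g)+\eta d,\qquad\E\Phi(U(x,d^6\tau))\leq\E\Phi(U(x,\tau))+\eta d.
\end{equation}
Put $\sigma=d^4\tau$, $y=x+\sigma g$ and $U=U(y,2d\sigma)$. Call $(x,y)$ \emph{good} if $|x-y|\leq d\sigma$. This fails with probability at most $1/d$, and for good pairs $U(x,\tau)\subseteq U\subseteq U(x,d^6\tau)$.

We now choose a Euclidean structure by the method of Lewis \cite{Le79}, as in the $\ell$-position of Figiel and Tomczak-Jaegermann \cite{FT79}. Let $M\in\mathcal C(U)$ be a positive definite matrix attaining $\Phi(U)$, and let $T=M^{-1}/d$. Both depend on $y$. Define
\[
\norm{p}_y=\max_{u\in U\cup\{o\}}\ipr{u}{Tp},\qquad w_y=\E\bigl[\norm{g}_y\bigm|y\bigr].
\]
Differentiating the determinant at $M$ shows that $\tr(TM')\leq1$ for all $M'\in\mathcal C(U)$, that is,
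\begin{equation}\label{eq:lewis}
w_y+\norm{T}/\eta\leq1.
\end{equation}
Thus \eqref{eq:width} holds for each $y$. As $\norm{M}\leq2/\eta$, we also have $d^{-2}\Id\preceq T\preceq\eta\Id$.

\subsection*{The first probe}

For a good pair $(x,y)$, choose a matrix $M_x=\E[u_\ell z^\top]+Y_x$ attaining $\Phi(U(x,\tau))$. Here $(z,\ell)$ is a probe with $\ell\in\mathcal W\cup\{0\}$ and $|\ell(x)|\leq\tau$, and $\norm{Y_x}_1\leq1/\eta$. After a rotation on the right, $TM_x$ is positive semidefinite. For other pairs take $\ell=0$ and $M_x=Y_x=0$.

The eigenvalues $\lambda_i$ of $dTM_x$ satisfy $\sum\lambda_i\leq d$. Let $\beta=\min\{1,-\frac1d\sum\log\lambda_i\}$. By \eqref{eq:scale}, $\E\beta\leq2\eta$. The inequality of arithmetic and geometric means gives $\tr(TM_x)\geq1-\beta$, so by \eqref{eq:lewis} the probe of $(x,y)$ satisfies
\begin{equation}\label{eq:nearmax}
\E\ipr{u_\ell}{Tz}\geq1-\beta-\norm{T}/\eta\geq w_y-\beta.
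\end{equation}
From $(\sqrt\lambda-1)^2\leq\lambda-1-\log\lambda$ and the Cauchy--Schwarz inequality, we also get $\norm{TM_x-\Id/d}_1\leq2\sqrt\beta$.

Make a second observation $y_0=x+\sigma Tg_0$, with a new standard Gaussian vector $g_0$, and put $\omega_0=(y,y_0)$. Draw a fresh sample $x'$ from the conditional law of $x$ given $\omega_0$, and then draw $(z,\ell)$ from the probe of $(x',y)$. Given $\omega_0$, this is a probe independent of $x$. With $Z_0=\E[u_\ell z^\top\mid\omega_0]$ and $Y=\E[Y_{x'}\mid\omega_0]$, we have
\begin{equation}\label{eq:start}
\E\norm{T(Z_0+Y)-\Id/d}_1\leq3\sqrt\eta,\qquad\norm{Y}_1\leq1/\eta.
\end{equation}

We claim that
\begin{equation}\label{eq:r0}
\E\ell(x)^2\leq r_0^2,\quad\text{where } r_0=\eta^{1/8}\sigma.
\end{equation}
The variables $y,z,g_0$ are independent, and
\[
\sqrt\eta\,|\ipr{u_\ell}{Tg_0}|\leq\max_\pm\norm{z\pm\sqrt\eta\,g_0}_y-\ipr{u_\ell}{Tz}.
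\]
Given $y$, both terms in the maximum have mean $w_y\sqrt{1+\eta}$. Their difference is an odd $2\eta^{3/2}$-Lipschitz function of $g_0$, so its mean absolute value is at most $2\eta^{3/2}$ by the Gaussian Poincar\'e inequality. With \eqref{eq:nearmax}, this gives $\E|\ipr{u_\ell}{Tg_0}|\leq3\sqrt\eta$. Since $\E\norm{g_0}_y^4\leq C$, H\"older's inequality gives $\E\ipr{u_\ell}{Tg_0}^2\leq C\eta^{1/3}$.

The same argument applies to $g_0'=(\sigma T)^{-1}(y_0-x')$, because $(x',\omega_0)$ and $(x,\omega_0)$ have the same law. Now \eqref{eq:r0} follows from $\ell(x)=\ell(x')+\sigma\ipr{u_\ell}{T(g_0'-g_0)}$ and $|\ell(x')|\leq\tau$.

\subsection*{Rounds}

Starting from $\omega_0$, we gradually enlarge a record $\omega$ of information about $x$. We always keep a pair $(z,\ell)$ that, given $\omega$, is a probe independent of $x$, with $\ell\in\mathcal W\cup\{0\}$ and $u_\ell\in U\cup\{o\}$. At each moment we write
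\[
A=\Cov(x\mid\omega),\qquad\tilde A=A+\theta^2\Id,\qquad Z=\E[u_\ell z^\top\mid\omega].
\]
As $\omega$ grows, $A$ is a supermartingale in the positive semidefinite order, and $\E\log\det\tilde A$ does not increase for fixed $\theta$. All choices that depend on $\omega$ are made measurably.

A \emph{round} has parameters $\epsi,\gamma,\alpha$ as in Lemma~\ref{lem:steer}, with $\gamma\geq L^{-C}$, and a parameter $\theta>0$. It starts with a number $r\geq d\theta$ such that $\E\ell(x)^2\leq r^2$. It consists of three steps, each performed conditionally on the current $\omega$.
\begin{enumerate}[(a)]
\item Add to $\omega$ an observation of $x$ with some precision $\Delta\succeq(\gamma r)^{-2}\Id$.
\item Add to $\omega$ the variable $J$ of Lemma~\ref{lem:regular}.
\item Apply Lemma~\ref{lem:steer} to $\tilde x=x+\theta g$, with the new variables depending on $x$ only through $\tilde x$. Add $\xi$ to $\omega$, and replace the probe by $(z',\ell')$.
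\end{enumerate}
Steps (a) and (b) do not involve the probe, so they change neither $Z$ nor $\E\ell(x)^2$. After them, \eqref{eq:obs} gives $\E\ipr{\tilde Au_\ell}{u_\ell}\leq\gamma^2r^2+\theta^2$. Hence
\[
\E\ell'(\tilde x)^2\leq(1-\gamma+10\gamma^2)r^2+11\theta^2.
\]
As $|\ell'(x)-\ell'(\tilde x)|\leq\theta|g|$ and $\theta\leq r/d$, the next round can start with $e^{-\gamma/4}r$ in place of $r$. Step (c) increases $I(x;\omega)$ by at most $\alpha d$. It produces a matrix $D$, determined by the record after step (b), such that
\begin{equation}\label{eq:round}
\E\norm{T(Z-Z'-D)}_1\leq CL\sqrt\alpha,\qquad\E\norm{\tilde A^{1/2}D}_1\leq2r/\alpha^2,
\end{equation}
where $\tilde A$ is also taken after step (b). We run the rounds in two phases.

\subsection*{The first phase}

Take $\epsi=1/2$, $\alpha=L^{-20}$, $\theta=\tau$ and $\Delta=(\gamma r)^{-2}\Id$. Start from $r_0$, and stop at the first value $r_*\leq\sigma/d^2$. There are at most $CL^7$ rounds. We show that, by the choice of $\tau$, almost nothing is discarded in this phase.

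Define $\Sigma$ by letting $\Sigma^{-1}$ be $(\sigma T)^{-2}$ plus the sum of the precisions $\Delta$ used so far. During a round that starts with $r$,
\begin{equation}\label{eq:sigma}
\Sigma^{-1}\preceq(\sigma T)^{-2}+L^{19}r^{-2}\Id\preceq(d\tau)^{-2}\Id.
\end{equation}
Given $y$, the precision-weighted mean of $y_0$ and the later observations estimates $x$ with error covariance $\Sigma$. So $\E[A\mid y]\preceq\Sigma$ and $\E[\tilde A\mid y]\preceq(1+1/d)\Sigma$. Put $h_0=h(x+\tau g)$ and
\[
\Psi=I(x;\omega)+\tfrac12\E\log\det(2\pi e\tilde A),\qquad\Theta=I(x;\omega)+\tfrac12\E\log\det(2\pi e\Sigma).
\]
Since $h_0\leq I(x;\omega)+h(x+\tau g\mid\omega)$, we always have $h_0\leq\Psi\leq\Theta+1$. At the start, $I(x;y)=h(x+\sigma g)-h(\sigma g)$, and \eqref{eq:obs} bounds $I(x;y_0\mid y)$. Using $\E\Cov(x\mid y)\preceq\sigma^2\Id$ and \eqref{eq:scale}, we find that initially
\[
\Theta\leq h(x+\sigma g)+\tfrac12\E\log\det\bigl(T^2+\sigma^{-2}\Cov(x\mid y)\bigr)\leq h_0+2\eta d.
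\]

By \eqref{eq:obs} and the concavity of $\log\det$, step (a) does not increase $\Theta$, and increases $\Psi$ by at most $\frac12\log\det(\Id+\tau^2\Delta)$. By \eqref{eq:sigma}, these increases have sum at most $1$. Step (b) does not increase $\Theta+\Psi$, by Lemma~\ref{lem:regular} with $\epsi=1/2$. Step (c) increases each of $\Theta$ and $\Psi$ by at most $\alpha d$. So $\Theta+\Psi\leq2h_0+CL^{-13}d$ throughout the phase, and therefore
\begin{equation}\label{eq:theta}
\Theta\leq h_0+CL^{-13}d\leq\Psi+CL^{-13}d.
\end{equation}

It follows that the eigenvalues $\lambda_i$ of $\Sigma^{-1/2}\tilde A\Sigma^{-1/2}$ satisfy $\E\sum(\lambda_i-1-\log\lambda_i)\leq CL^{-13}d$. So the expected number of them below $1/4$ is at most $CL^{-13}d$. Hence $\Sigma^{1/2}\tilde A^{-1/2}$ is the sum of a matrix of norm at most $2$ and a matrix of expected rank at most $CL^{-13}d$. By \eqref{eq:sigma} and $r\leq r_0$,
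\[
\norm{T\Sigma^{-1/2}}^2\leq\sigma^{-2}+\eta^2L^{19}r^{-2}\leq2\eta^{1/4}r^{-2}.
\]
Write $TD=(T\Sigma^{-1/2})(\Sigma^{1/2}\tilde A^{-1/2})(\tilde A^{1/2}D)$, use \eqref{eq:round} with $\eta^{1/8}/\alpha^2=L^{-10}$, and sum over the rounds. We obtain
\begin{equation}\label{eq:phase1}
T\sum_{\text{first phase}}D=P+F_1,\qquad\E\rank P\leq d/L,\qquad\E\norm{F_1}_1\leq1/L.
\end{equation}
At the end of the phase $\Sigma^{-1}\preceq2L^{19}r_*^{-2}\Id$, so \eqref{eq:theta} gives
\begin{equation}\label{eq:info1}
I(x;\omega)\leq V-d\log r_*+Cd\log L.
\end{equation}
The last observation also ensures that $\E A\preceq r_*^2\Id$.

\subsection*{The second phase}

Now take $\epsi=L^{-404}$, $\gamma=\epsi^3/L^6$, $\alpha=\gamma^4$ and $\theta=d^{-2}$. First make one observation with precision $(\alpha\gamma^2r_*^2)^{-1}\Id$. It increases $I(x;\omega)$ by at most $Cd\log L$. Then run rounds, starting from $r_*$, with
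\[
\Delta=(e^{\gamma/2}-1)A^++(\gamma r)^{-2}\Id,
\]
where $A^+$ is the pseudoinverse of $A$. Stop as soon as $r\leq1/L$. There are at most $L^{404}/\gamma$ rounds, because $\log r_*\leq7L^{403}$.

By \eqref{eq:obs}, the conditional expectation of the covariance after step (a) is at most $e^{-\gamma/2}A$. So $\E A\preceq\alpha\gamma^2r^2\Id$ at the start of each round, and step (a) increases $I(x;\omega)$ by at most
\[
\gamma d/4+\tfrac12(\gamma r)^{-2}\E\tr A\leq\gamma d/4+\alpha d.
\]
The terms $\gamma d/4$ add up to at most $d\log(2Lr_*)$. The terms $\alpha d$, including those from step (c), add up to at most $d$. By Lemma~\ref{lem:regular}, all steps (b) together contribute at most $\epsi/2$ times the total decrease of $\E\log\det\tilde A$. This contribution is at most $\epsi d\log(2r_*/\theta)\leq d$. With \eqref{eq:info1}, the final record satisfies
\begin{equation}\label{eq:info2}
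I(x;\omega)\leq V+Cd\log L.
\end{equation}

Let $A_\infty$ and $Z_\infty$ be the final values of $A$ and $Z$. Consider a round of this phase that starts with $r$, and the record $\omega$ after its step (b). The contraction in the later rounds gives $\E[A_\infty\mid\omega]\preceq r^{-2}A$. The function $A\mapsto\norm{A^{1/2}D}_1=\tr\bigl((D^\top AD)^{1/2}\bigr)$ is monotone and concave, so \eqref{eq:round} gives $\E\norm{A_\infty^{1/2}D}_1\leq2/\alpha^2$. In the same way, $\E[A_\infty\mid\omega_0]\preceq\Id$ gives $\E\norm{A_\infty^{1/2}Y}_1\leq1/\eta$. Therefore
\begin{equation}\label{eq:S}
\E\norm{A_\infty^{1/2}S}_1\leq L^C,\quad\text{where } S=Y+\sum_{\text{second phase}}D.
\end{equation}

\subsection*{Identifying the centre}

The final probe satisfies $\E\ell(x)^2\leq L^{-2}$. But $|\ell(x)|\geq1$ whenever $\ell\neq0$, because the separating hyperplanes miss the interiors of all the balls. So $\Prob(\ell\neq0)\leq L^{-2}$. Since $\E[\norm{Oz}_y^2\mid\omega]\leq C$ for any orthogonal $O$ determined by $\omega$, the Cauchy--Schwarz inequality gives $\E\norm{TZ_\infty}_1\leq C/L$.

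In each phase, the errors $CL\sqrt\alpha$ in \eqref{eq:round} have sum at most $1/L$. Adding \eqref{eq:start}, \eqref{eq:round} and \eqref{eq:phase1}, we get
\[
\Id/d=TS+P+F,\qquad\E\rank P\leq d/L,\qquad\E\norm{F}_1\leq C/L.
\]
Put $B=A_\infty^{1/2}T^{-1}$ and $s=\norm{A_\infty^{1/2}S}_1$. Then
\[
B(\Id-dP-dF)=dA_\infty^{1/2}S.
\]
Let $m$ be the smaller of $d$ and $\rank P+2d\norm{F}_1+d/L$, so that $\E m\leq Cd/L$. There is a subspace of codimension at most $m$ on which $P$ vanishes, $dF$ has norm at most $1/2$, and $dA_\infty^{1/2}S$ has norm at most $Ls$. The map $\Id-dF$ is injective on this subspace, and $B$ has norm at most $2Ls$ on the image. So at most $m$ singular values of $B$ exceed $2Ls$. All of them are at most $d^2\sqrt{\tr A_\infty}$.

Make one last observation $p=x+Tg/L$. By \eqref{eq:obs}, \eqref{eq:S} and $\E\tr A_\infty\leq d$,
\begin{equation}\label{eq:info3}
\begin{aligned}
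I(x;p\mid\omega)&\leq\tfrac12\E\log\det(\Id+L^2B^\top B)\\
&\leq d\,\E\log(1+2L^2s)+3L\,\E m+\tfrac d2\,\E\log(1+\tr A_\infty/d)\leq Cd\log L.
\end{aligned}
\end{equation}

Any wall of $\mathcal W$ that separates two centres within distance $d\sigma$ of $y$ vanishes on the segment between them, so its normal belongs to $U$. Hence there is at most one $\hat x\in X$ such that $|\hat x-y|\leq d\sigma$ and $|\ipr{u}{p-\hat x}|<1$ for all $u\in U$. We take it as our guess if it exists. The centre $x$ has these properties whenever $(x,y)$ is good and $\norm{g}_y<L$. By Markov's inequality, the guess fails with probability at most $2/L$, so \eqref{eq:fano} gives $H(x\mid\omega,p)\leq3d$. With \eqref{eq:info2} and \eqref{eq:info3}, we conclude that
\[
\log|X|=I(x;\omega)+I(x;p\mid\omega)+H(x\mid\omega,p)\leq V+Cd\log L.
\]
This finishes the proof of Theorem~\ref{thm:finite}.\qed

\section{Final Remarks}\label{sec:final}

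We have made no attempt to optimise the power of $\log d$. The logarithms come both from Section~\ref{sec:prelim} and from the choice of scale, and the present method does not remove them.

\begin{question}
Can the factor $(\log d)^{Cd}$ in Theorem~\ref{thm:main} be replaced by $C^d$?
\end{question}

The Cartesian product of the sets of centres of two totally separable packings of unit balls is again such a set. So an affirmative answer to the next question would give $\dsep(B^d)=2^{-d}\kappa_d$ in every dimension.

\begin{question}
Is $\dsep(B^d)\leq e^{o(d)}2^{-d}\kappa_d$?
\end{question}

Proposition~\ref{prop:cube} shows that the size of the container matters.

\begin{question}
Does Theorem~\ref{thm:finite} hold as soon as $N\geq d^C$?
\end{question}

\end{document}
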